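# A short proof of Ross's conjecture on the search for a moving target

Claude

*Autonomous unpublished manuscript*

**Abstract.** A target moves between two sites as a Markov chain. A searcher, who may overlook it, wants to find it at least expected cost. Ross conjectured that a threshold policy is optimal. MacPhee and Jordan proved this for a large range of transition laws, and Li completed the proof in 2026. We give a much shorter, self-contained proof for all parameter values. For each sign of the determinant of the transition matrix, the conjecture follows from one inequality for the supporting lines of the value function.

## 1. Introduction

A target is at site 1 or site 2. At each step one site is searched. A search of site $i$ costs $C_i$ and, if the target is there, overlooks it with probability $\alpha_i$. After each failed search the target moves according to the transition matrix

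$$
M=\begin{pmatrix}a&1-a\\ 1-b&b\end{pmatrix},\qquad \Delta:=\det M=a+b-1 .
$$

The aim is to minimise the expected total cost until detection, over all policies, including history-dependent and randomised ones. The *belief* $p$ is the current conditional probability that the target is at site 1.

**Theorem (Ross's conjecture).** *Let $a,b\in[0,1]$, $\alpha_1,\alpha_2\in[0,1)$ and $C_1,C_2>0$. There are $p^*\in[0,1]$ and a deterministic stationary policy, optimal for every initial belief, that searches site 2 when $p<p^*$ and site 1 when $p>p^*$.*

As in [2, Definition 2.1], the threshold form places no restriction on the action at $p^*$. We also show that both actions are optimal there when $0<p^*<1$.

**Previous work.** The model is due to Pollock [4] and the conjecture to Ross [5, Chapter III, §5]. Weber [8] proved a continuous-time analogue. After early partial results of White (see the account in [2]), MacPhee and Jordan [3] settled the case $\Delta\le0$ and part of the case $\Delta>0$; see also [1].

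The only complete proof I know of is Li's [2]. For $\Delta>0$ it shows that two competing search sequences form a "height-one" pair of words. It then transforms one word into the other by local moves with nested prefixes, and finds a projective separator common to all the moves. For $\Delta<0$ it follows MacPhee and Jordan: it constructs the value function on a "cobweb" of intervals in each of three configurations, and verifies the Bellman equation cell by cell. Boundary parameters are treated by perturbation.

**What is new.** We replace these two constructions by direct proofs of the following facts.

* **$\Delta\ge0$.** Label the sites so that $C_2\le C_1$. Compare the best finite-horizon plan that starts at site 1 with the best one that starts at site 2. If the target really starts at site 2, the second plan costs no more than the first, whatever the belief for which the plans were designed. This follows by a short induction on the horizon. It implies that the difference between the costs of the two actions, divided by $p$, is nonincreasing in $p$. This is stronger than the single-crossing property proved in [2].
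* **$\Delta<0$.** In the discounted problem, the optimal action is determined by the sign of the slope of the concave value function. This sign pattern is visible in the explicit solution in [2, Appendix A]. We prove it without constructing the solution, and then remove the discount.

The values $a,b\in\{0,1\}$ and $\alpha_i=0$ need no perturbation. The proof also gives the theorem for discounted costs. It uses no result from the papers cited.

## 2. Preliminaries

This section is standard dynamic programming (compare [6, 7]). We allow a discount factor $\gamma\in(0,1]$, so that the cost of the $k$th search is multiplied by $\gamma^{k-1}$. Ross's problem is the case $\gamma=1$.

At belief $p$, a search of site $i$ fails with probability $q_i(p)$, where

$$
q_1(p)=\alpha_1p+1-p,\qquad q_2(p)=p+\alpha_2(1-p).
$$

Just after the failure the belief is

$$
B_1(p)=\frac{\alpha_1p}{q_1(p)}\qquad\text{or}\qquad B_2(p)=\frac{p}{q_2(p)} .
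$$

We set $B_1\equiv0$ if $\alpha_1=0$, and $B_2\equiv1$ if $\alpha_2=0$. These are the only cases in which a denominator can vanish. Always $0\le B_1(p)\le p\le B_2(p)\le1$. After the target moves, the belief is

$$
F_i(p)=1-b+\Delta B_i(p).
$$

For $f:[0,1]\to\mathbb R$ put

$$
(T_if)(p)=C_i+\gamma\,q_i(p)\,f(F_i(p)).
$$

The operator $T_i$ preserves order and commutes with finite minima and pointwise limits. Since $q_i$ and $q_iF_i$ are affine, $T_i$ takes an affine function $\ell$ to an affine function. Its endpoint values are

$$
\begin{aligned}
(T_1\ell)(0)&=C_1+\gamma\,\ell(1-b), &\qquad (T_1\ell)(1)&=C_1+\gamma\alpha_1\,\ell(a),\\
(T_2\ell)(0)&=C_2+\gamma\alpha_2\,\ell(1-b), & (T_2\ell)(1)&=C_2+\gamma\,\ell(a).
\end{aligned}
\tag{1}
$$

Until detection the searcher observes only failures. So, for a given initial belief, a deterministic policy is a sequence of sites $i_1,i_2,\dots$, and a randomised policy is a mixture of such sequences. As a function of the initial belief, the expected cost of the first $n$ searches of a sequence is the affine function $T_{i_1}\cdots T_{i_n}0$. Let $V_n$ be the minimum of these $2^n$ functions. Then

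$$
V_0=0,\qquad V_{n+1}=\min(T_1V_n,\,T_2V_n).
$$

Let $V$ be the infimum of the expected total cost over all policies. Call a rule $\mu:[0,1]\to\{1,2\}$ *greedy* if $i=\mu(p)$ minimises $(T_iV)(p)$ for every $p$.

**Lemma 1.** *$V$ is finite, $V_n\uparrow V$ pointwise, and every greedy rule is optimal.*

*Proof.* If each site is chosen by a fair coin, each search succeeds with conditional probability at least $\frac12\min_i(1-\alpha_i)>0$. So $V$ is finite.

Costs are positive, so $V_n$ increases to a limit $U$ with $0\le U\le V$ and $U=\min(T_1U,T_2U)$. Take any rule attaining this minimum, and let $i_1,i_2,\dots$ be the sequence it generates from $p$. Then

$$
U(p)=(T_{i_1}\cdots T_{i_n}U)(p)\ge (T_{i_1}\cdots T_{i_n}0)(p).
$$

Letting $n\to\infty$ shows that the rule costs at most $U(p)\le V(p)$. Hence $U=V$ and the rule is optimal. ∎

Put $D=T_1V-T_2V$. As in [2], it suffices to prove:

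$$
\text{there are no } p<r \text{ with } D(p)<0<D(r). \tag{$*$}
$$

Indeed, let $p^*=\sup\{p:D(p)>0\}$, with $\sup\varnothing=0$. Then $D\le0$ above $p^*$, and $(*)$ gives $D\ge0$ below $p^*$. So some greedy rule has threshold $p^*$, and it is optimal by Lemma 1. Each $T_iV$ is the limit of the concave functions $T_iV_n$, so it is concave and hence continuous on $(0,1)$. Thus $D(p^*)=0$ if $0<p^*<1$, and both actions are then optimal at $p^*$.

Say that an affine function $\ell$ *supports* $f$ at $p$ if $\ell\ge f$ on $[0,1]$ and $\ell(p)=f(p)$. Both cases of the proof use the following observation.

**Lemma 2.** *Suppose that for each $p\in[0,1]$ we have chosen a line $\ell_p$ supporting $f$ at $p$. If $p\le r$, then*

$$
\ell_p\le\ell_r\ \text{ on }[0,p],\qquad \ell_p\ge\ell_r\ \text{ on }[r,1].
$$

*In particular, $\ell_p(0)$ is nondecreasing in $p$, and $\ell_p(1)$ is nonincreasing in $p$.*

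*Proof.* The case $p=r$ is trivial. If $p<r$, the affine function $\ell_p-\ell_r$ is $\le0$ at $p$ and $\ge0$ at $r$. It is therefore nondecreasing, and the claim follows. ∎

## 3. The case $\Delta\ge0$

**Lemma 3.** *If $\Delta\ge0$, then for all $p$,*

$$
F_1(p)\le F_2(p)\qquad\text{and}\qquad 1-b\le F_1(F_2(p))\le F_2(F_1(p)).
$$

*Proof.* Since $F_i=1-b+\Delta B_i$ and $0\le B_1\le B_2$, we only need to show $B_1(F_2(p))\le B_2(F_1(p))$. This is trivial if $\alpha_1\alpha_2=0$.

Otherwise, search each site once. The table gives the probability that both searches fail and that the target is at the indicated site during the second search.

| order of searches | target at site 1 | target at site 2 |
|---|---|---|
| 2, then 1 | $\alpha_1ap+\alpha_1\alpha_2(1-b)(1-p)$ | $(1-a)p+\alpha_2b(1-p)$ |
| 1, then 2 | $\alpha_1ap+(1-b)(1-p)$ | $\alpha_1\alpha_2(1-a)p+\alpha_2b(1-p)$ |

Normalising the rows gives the beliefs $B_1(F_2(p))$ and $B_2(F_1(p))$, respectively. The second row has at least as much mass at site 1 as the first, and at most as much at site 2. ∎

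This comparison is a form of the commutator calculation in [2, §4].

Exchanging the names of the sites leaves $\Delta$ unchanged and replaces $D(p)$ by $-D(1-p)$, which does not affect $(*)$. So we may assume $C_2\le C_1$.

**Proposition 4.** *Let $\Delta\ge0$, $C_2\le C_1$ and $0<\gamma\le1$. Then $D(0)\ge0$, and $D(p)/p$ is nonincreasing on $(0,1]$. In particular, $(*)$ holds.*

*Proof.* Define nonnegative affine functions $\ell^n_p$ as follows. Put $\ell^0_p=0$, and let $\ell^{n+1}_p$ be whichever of

$$
T_1\ell^n_{F_1(p)},\qquad T_2\ell^n_{F_2(p)}
$$

is smaller at $p$, breaking ties arbitrarily. By induction, $\ell^n_p$ supports $V_n$ at $p$, and $T_i\ell^n_{F_i(p)}$ supports $T_iV_n$ at $p$. By (1), the values at $0$ of the two displayed lines are, respectively,

$$
u_n(p)=C_1+\gamma\,\ell^n_{F_1(p)}(1-b),\qquad
v_n(p)=C_2+\gamma\alpha_2\,\ell^n_{F_2(p)}(1-b).
$$

These are the costs of the two competing plans when the target starts at site 2. We claim that

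$$
v_n(p)\le u_n(p)\qquad\text{for all } n\ge0 \text{ and } p\in[0,1]. \tag{2}
$$

For $n=0$ this says $C_2\le C_1$. Let $n\ge1$ and assume (2) for $n-1$. Since $\ell^n_r(0)$ equals either $u_{n-1}(r)$ or $v_{n-1}(r)$, we have

$$
v_{n-1}(r)\le \ell^n_r(0)\le u_{n-1}(r)\qquad\text{for all } r. \tag{3}
$$

Fix $p$, and put $y=F_1(p)$ and $z=F_2(p)$. Then $u_n(p)-v_n(p)=h(1-b)$, where

$$
h=C_1-C_2+\gamma\,\ell^n_y-\gamma\alpha_2\,\ell^n_z .
$$

As $h$ is affine, it is enough to check that $h(1)\ge0$ and $h(0)\ge0$.

By Lemma 3, $y\le z$. So Lemma 2 gives $\ell^n_y(1)\ge\ell^n_z(1)\ge0$, and hence $h(1)\ge0$. By (3),

$$
\begin{aligned}
h(0)&\ge C_1-C_2+\gamma\,v_{n-1}(y)-\gamma\alpha_2\,u_{n-1}(z)\\
&=(1-\gamma)(C_1-C_2)+\gamma(1-\alpha_2)C_1
+\gamma^2\alpha_2\Big[\ell^{n-1}_{F_2(y)}(1-b)-\ell^{n-1}_{F_1(z)}(1-b)\Big].
\end{aligned}
$$

By Lemma 3, $1-b\le F_1(z)\le F_2(y)$, so the bracket is nonnegative by Lemma 2. Thus $h(0)\ge0$, and (2) is proved.

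Now let $D_n=T_1V_n-T_2V_n$. Each $T_iV_n$ is a minimum of finitely many affine functions. It is therefore continuous, and at all but finitely many $p\in(0,1)$ it is differentiable and its supporting line is its tangent. Evaluating the two tangents at $0$ gives $D_n(p)-pD_n'(p)=u_n(p)-v_n(p)$. Hence

$$
\frac{d}{dp}\,\frac{D_n(p)}{p}=-\frac{u_n(p)-v_n(p)}{p^2}\le0 ,
$$

and $D_n(p)/p$ is nonincreasing on $(0,1]$. Also $D_n(0)=u_n(0)-v_n(0)\ge0$. By Lemma 1, $D_n\to D$ pointwise, and both properties pass to the limit.

Finally, if $D(p)<0$, then $p>0$ and $D(r)/r\le D(p)/p<0$ for all $r>p$. This gives $(*)$. ∎

## 4. The case $\Delta<0$

**Lemma 5.** *If $\Delta<0$, then $F_i(F_i(p))$ lies in the closed interval with endpoints $p$ and $F_i(p)$.*

*Proof.* If $\alpha_i=0$, then $F_i$ is constant. Suppose $\alpha_i>0$. Let $A$ be the matrix $M$ with row $i$ multiplied by $\alpha_i$, and let $x=(p,1-p)$. Normalising the nonzero row vectors $x$, $xA$ and $xA^2$ gives the beliefs $p$, $F_i(p)$ and $F_i(F_i(p))$. By the Cayley–Hamilton identity,

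$$
xA^2=(\operatorname{tr}A)\,xA+\alpha_i|\Delta|\,x .
$$

Both coefficients are nonnegative, so the third belief is a convex combination of the first two. ∎

**Proposition 6.** *Let $\Delta<0$ and $0<\gamma\le1$. Then $(*)$ holds.*

*Proof.* Suppose first that $\gamma<1$, and let $\mu$ be any greedy rule. Started at $p$, the rule $\mu$ and the maps $F_i$ generate an infinite sequence of sites. Let $\ell_p(s)$ be the expected cost of this fixed sequence when the initial belief is $s$. Then $\ell_p$ is affine and $0<\ell_p\le\max(C_1,C_2)/(1-\gamma)$. By Lemma 1, $\ell_p$ supports $V$ at $p$. Writing $p'=F_{\mu(p)}(p)$ for the next belief, we have

$$
\ell_p=T_{\mu(p)}\ell_{p'} . \tag{4}
$$

*Step 1: if $\mu(p')=\mu(p)$, then $\ell_{p'}=\ell_p$.*

Let $p''=(p')'$, and let $\|\cdot\|$ be the supremum norm on $[0,1]$. Then

$$
\|\ell_p-\ell_{p'}\|\le\gamma\,\|\ell_{p'}-\ell_{p''}\|\le\gamma\,\|\ell_{p'}-\ell_p\| .
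$$

The first inequality follows from (4), applied at $p$ and at $p'$ with the same operator. For the second, $p''$ lies between $p$ and $p'$ by Lemma 5. So, by Lemma 2, $\ell_{p''}(s)$ lies between $\ell_p(s)$ and $\ell_{p'}(s)$ for $s=0$ and $s=1$, and the norm of an affine function is attained at one of these two points. Since $\gamma<1$, we get $\ell_p=\ell_{p'}$.

*Step 2: the slope of $\ell_p$ is negative if $\mu(p)=1$, and positive if $\mu(p)=2$.*

Let $m(p)=\ell_p(1)-\ell_p(0)$ be the slope. Since $\ell_{p'}(a)-\ell_{p'}(1-b)=\Delta\,m(p')$, equations (1) and (4) give

$$
m(p)=\begin{cases}
\gamma\Delta\,m(p')-\gamma(1-\alpha_1)\,\ell_{p'}(a) & \text{if }\mu(p)=1,\\[2pt]
\gamma\Delta\,m(p')+\gamma(1-\alpha_2)\,\ell_{p'}(1-b) & \text{if }\mu(p)=2.
\end{cases}
$$

So the bounded function $g(p)=(-1)^{\mu(p)}m(p)$ satisfies

$$
g(p)>\gamma\Delta\,(-1)^{\mu(p)}m(p'). \tag{5}
$$

We must show that $g>0$. There are two possibilities at each $p$.

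* If $\mu(p')=\mu(p)$, then Step 1 turns (5) into $g(p)>\gamma\Delta\,g(p)$. Hence $g(p)>0$.
* If $\mu(p')\ne\mu(p)$, then (5) reads $g(p)>\gamma|\Delta|\,g(p')$.

Put $\kappa=\min(0,\inf g)$. Since $|\Delta|\le1$, in both cases $g(p)>\gamma\kappa$. Hence $\kappa\ge\gamma\kappa$, which forces $\kappa=0$. Therefore $g(p)>0$ for all $p$.

*Step 3: conclusion.*

By Step 2, $\mu(p)=2$ exactly when $m(p)>0$. By Lemma 2, $m$ is nonincreasing. So there are no $p<r$ with $\mu(p)=1$ and $\mu(r)=2$. As $\mu$ is greedy, this proves $(*)$ for $\gamma<1$.

To remove the discount, show the dependence on $\gamma$ by a superscript. We have

$$
V_n^{(\gamma)}\le V^{(\gamma)}\le V^{(1)} .
$$

For fixed $n$ and $p$, the left side is a minimum of finitely many polynomials in $\gamma$, so it tends to $V_n^{(1)}(p)$ as $\gamma\uparrow1$. Also $V_n^{(1)}\uparrow V^{(1)}$ by Lemma 1. Hence $V^{(\gamma)}\to V^{(1)}$ and $D^{(\gamma)}\to D^{(1)}$ pointwise as $\gamma\uparrow1$. A pair $p<r$ violating $(*)$ at $\gamma=1$ would therefore violate it for some $\gamma<1$, which is impossible. ∎

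Propositions 4 and 6 give $(*)$ for every transition matrix and every $\gamma\in(0,1]$. This proves the Theorem and its discounted version. ∎

**Remark (a site that cannot be searched successfully).** Li [2, §8] extends the theorem to $\alpha_i=1$, provided the undiscounted value $V$ is finite everywhere. The proof above covers this too. We used $\alpha_i<1$ only to show that $V$ is finite and to make (5) strict. Finiteness excludes $\alpha_1=\alpha_2=1$, so in Proposition 6 we may suppose by symmetry that $\alpha_2<\alpha_1=1$. Then (5) holds weakly where $\mu(p)=1$ and strictly where $\mu(p)=2$. Step 2 gives $g\ge0$ everywhere, and $g>0$ where $\mu=2$. So it is still true that $\mu(p)=2$ exactly when $m(p)>0$, which is all that Step 3 needs.
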